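# KSVZ-like ALPs at Three Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

A KSVZ-like axion-like particle (ALP) couples to Standard Model fermions only through loops of a heavy fermion of mass $M$. Effective Field Theory (EFT) methods give the logarithms in these couplings, but the finite terms depend on boundary conditions that the EFT cannot supply. We compute the couplings of a light ALP in the full theory, exactly in $M$. After completing the two-loop result for the light fermions, we obtain the three-loop couplings of order $\alpha_s^2y_t^2$, which are present in every model with an ALP-gluon coupling. For $M\gg m_t$ and $L=\ln(M^2/m_t^2)$, the known double logarithm $L^2$ becomes $L^2+5.05L+4.22$ in the $b\to sa$ amplitude and $L^2+4L+8$ in the ALP-electron coupling. No unknown constant remains. At $M=m_t$, our formulae reproduce published three-loop results for $B_s\to\mu^+\mu^-$ and the $\rho$ parameter.

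## 1 Introduction

The Peccei-Quinn solution of the Strong CP Problem predicts a light pseudoscalar, the axion [1]. Treating its mass as a free parameter leads to ALPs, whose EFT contains more couplings than experiments can disentangle. Arias-Aragón, Quevillon and Smith [2] therefore proposed benchmarks modelled on actual axion theories. Their KSVZ-like benchmark, based on Ref. [3], contains only gauge couplings,

$$
\mathcal L_{KSVZ}\supset\frac{a}{16\pi^2v_a}\left(g_s^2\mathcal N_C\,G\tilde G+g^2\mathcal N_L\,W\tilde W+g'^2\mathcal N_Y\,B\tilde B\right).
\tag{1.1}
$$

The couplings to Standard Model (SM) fermions are induced radiatively. We write them as

$$
\mathcal L^{eff}_{fermion}=\frac{\partial_\mu a}{v_a}\,\bar f_i\gamma^\mu\left(k^L_{ij}P_L+k^R_{ij}P_R\right)f_j,\qquad c_f=k^R_{ff}-k^L_{ff}.
\tag{1.2}
$$

The EFT loops diverge. Ref. [2] fixed them by choosing a $\gamma_5$ scheme and setting $\mu=v_a$. This choice was guided by the two-loop photon amplitude [4], and was assumed to extend to the weak bosons.

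The two-loop logarithms have long been known [5], and Choi, Im, Seong and Song [6] recently added finite two-loop terms for the electron. However, the gluon coupling $\mathcal N_C$ first reaches leptons and flavour-changing currents at three loops, through the top quark. These effects can dominate, and they are only partly known.

- For the electron, the leading logarithms follow from the renormalization group [7,8]. Ref. [6] resums them and quotes the single logarithm at fixed couplings, but not the constant term or the full mass dependence.
- For $b\to sa$, the EFT has been worked out to two loops [9,10]; see also Refs. [7,11]. The ALP-quark coefficients at the high scale are inputs to these calculations. Ref. [9] describes them by two unknown $\mathcal O(1)$ constants.

Our goal is to compute both three-loop couplings completely. We find

$$
c_f^{(3)}=T_3^f\,\frac{3\alpha_s^2y_t^2\mathcal N_C}{16\pi^4}\,J,\qquad
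k^{L(3)}_{ij}=-V_{ti}^*V_{tj}\,\frac{\alpha_s^2y_t^2\mathcal N_C}{64\pi^4}\,\Phi\quad(i\neq j),
\tag{1.3}
$$

where $i,j$ are down-type quarks and $y_t^2=2m_t^2/v^2$, with $v=246$ GeV. The functions $J$ and $\Phi$ are given exactly in Eqs. (3.3) and (3.8), and Eq. (3.10) is the closed form of $\Phi$ for $M\gg m_t$.

To our knowledge, $\Phi$ is new. The closest calculation is the triangle contribution to the SM $Z$ penguin, obtained as series expansions by Hermann, Misiak and Steinhauser [12]. It corresponds to the single point $M=m_t$, and provides our main check.

The paper is arranged as follows. Sec. 2 sets up the method and applies it at two loops. Sec. 3 contains the three-loop results, their checks and their consequences for the minimal scenario. Sec. 4 concludes, and the loop integrals are evaluated in two appendices.

## 2 KSVZ-like ALPs at two loops

### 2.1 Generic setup

We add to the SM and the ALP a vector-like multiplet $\Psi$ in any representation, with no Yukawa coupling to SM fields:

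$$
\mathcal L_\Psi=\bar\Psi\left(i\gamma^\mu D_\mu-M\,e^{-i\chi\gamma_5a/v_a}\right)\Psi .
\tag{2.1}
$$

For each gauge factor, $\mathcal N=\chi T$, where ${\rm tr}\,T^aT^b=T\delta^{ab}$ on the whole multiplet. The contributions of several multiplets add up. We work to first order in the ALP momentum, so that

$$\theta_\mu=-\partial_\mu a/v_a$$

can be treated as a constant. This requires $m_a\ll M_W$, and also $m_a\ll m_f$ in the integral $I_0$ below.

We use Euclidean space, with $D=\partial+igA$, $\hat p=\gamma_\mu p_\mu$, $S(p)=(i\hat p+m)^{-1}$ and ${\rm tr}\,\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma=4\epsilon_{\mu\nu\rho\sigma}$. Eq. (1.2) then adds $i\hat\theta(k^LP_L+k^RP_R)$ to the inverse fermion propagator. Our results are fixed by Eq. (2.1) and do not depend on the sign convention for $\epsilon$.

At first order in $a$, the heavy loop contributes to the action

$$\Gamma=i\chi M^2\,{\rm Tr}\left[\frac a{v_a}\gamma_5\,(M^2-\hat D^2)^{-1}\right],\qquad \hat D^2=D^2+\tfrac{ig}{2}\gamma_\mu\gamma_\nu X_{\mu\nu},$$

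where $X_{\mu\nu}$ is the field strength. The Dirac trace needs two factors of $X_{\mu\nu}$. The remaining loop integral is finite, and the part quadratic in the gauge field is

$$
\Gamma=-\frac{ig^2\mathcal N}{32\pi^2}\int\frac{a}{v_a}\,\epsilon_{\mu\nu\rho\sigma}X^b_{\mu\nu}\,F\!\left(\frac{-\partial^2}{M^2}\right)X^b_{\rho\sigma},\qquad
F(z)=\int_0^1\frac{dy}{1+y\bar yz},
\tag{2.2}
$$

with $\bar y=1-y$. Setting $F=1$ gives back Eq. (1.1). At large $z$, instead, $F\simeq 2\ln z/z$.

After an integration by parts, Eq. (2.2) becomes a gauge boson self-energy $\Pi_{\mu\nu}$. With $s=k^2$, it shifts the propagator $\langle A_\mu(k)A_\nu(-k)\rangle$ by

$$
\Delta_{\mu\nu}(k)=-\frac{\Pi_{\mu\nu}}{s^2}=\frac{g^2\mathcal N}{4\pi^2}\,\frac{F(s/M^2)}{s^2}\,E_{\mu\nu},\qquad E_{\mu\nu}=\epsilon_{\mu\nu\alpha\beta}\theta_\alpha k_\beta .
\tag{2.3}
$$

For massive bosons, $s^2\to(s+M_1^2)(s+M_2^2)$. Longitudinal modes drop out because $k_\mu E_{\mu\nu}=0$.

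Each coupling is thus an integral of $F$ against an SM kernel, as in the momentum-flow representation of Ref. [13]. We will repeatedly use

$$
E_{\mu\nu}\gamma_\mu\hat r\gamma_\nu=2\left[(r\cdot\theta)\hat k-(r\cdot k)\hat\theta\right]\gamma_5\ \to\ -\tfrac32(r\cdot k)\,\hat\theta\gamma_5 ,
\tag{2.4}
$$

where the arrow averages over a common rotation of all loop momenta.

### 2.2 Couplings to fermions

For a fermion with Casimir $C$, the self-energy is

$$\Sigma(p)=g^2C\int\frac{d^4k}{(2\pi)^4}\,\gamma_\mu S(p-k)\gamma_\nu\,\Delta_{\mu\nu}(k).$$

At $p=m_f=0$, Eq. (2.4) gives

$$
\Sigma=-i\hat\theta\gamma_5\,\frac{3C\mathcal N}{8\pi^2}\left(\frac{g^2}{4\pi}\right)^2\int\frac{ds}{s}\,F(s/M^2).
\tag{2.5}
$$

For photons and gluons, $m_f$ must be kept. Between on-shell spinors, the term $m_f-i\hat p$ in the numerator reduces to $E_{\mu\nu}p_\mu p_\nu=0$. The remaining term multiplies the integrand of Eq. (2.5) by

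$$
W=\frac43\left\langle\frac{s\,(1-\frac13\sin^2\vartheta)}{s+4m_f^2\cos^2\vartheta}\right\rangle_{S^3}=\frac{(1-t)(9-t)}{9},\qquad s=m_f^2\,\frac{(1-t)^2}{t}.
$$

Here $\vartheta$ is the angle between $k$ and the time axis in the fermion rest frame, and $0<t<1$.

Summing over gauge bosons and chiralities, we obtain for $m_f\ll M_W$

$$
\begin{aligned}
c_f^{(2)}=-\frac{3}{4\pi^2}\Big\{&\left[\alpha_s^2C_f\mathcal N_C+\alpha^2Q_f^2(\mathcal N_L+\mathcal N_Y)\right]I_0+\frac{\alpha^2\mathcal N_L}{4s_W^4}I_{WW}\\
&+\alpha^2\,\frac{Q_f(T_3^f-2Q_fs_W^2)}{s_Wc_W}\left(\frac{\mathcal N_L}{t_W}-t_W\mathcal N_Y\right)I_{\gamma Z}\\
&+\alpha^2\,\frac{(T_3^f-Q_fs_W^2)^2+Q_f^2s_W^4}{2s_W^2c_W^2}\left(\frac{\mathcal N_L}{t_W^2}+t_W^2\mathcal N_Y\right)I_{ZZ}\Big\},
\end{aligned}
\tag{2.6}
$$

where $C_f=4/3$ for quarks and $0$ for leptons, and

$$
I_0=\int_0^\infty\frac{ds}{s}\,F\,W,\qquad I_{V_1V_2}=\int_0^\infty\frac{s\,F\,ds}{(s+M_{V_1}^2)(s+M_{V_2}^2)} .
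$$

An internal top quark adds a factor $s/(s+m_t^2)$ to the $W$ integrand. For down-type quarks, including $i=j$, one must therefore add

$$
\delta k^{L(2)}_{ij}=-\frac{3\alpha^2\mathcal N_L}{16\pi^2s_W^4}\,V_{ti}^*V_{tj}\int_0^\infty\frac{m_t^2\,s\,F\,ds}{(s+M_W^2)^2(s+m_t^2)} .
\tag{2.7}
$$

For $F=1$, this is the known EFT result [7,14].

### 2.3 On the $\gamma_5$ scheme and the renormalization scale

All these integrals converge in four dimensions, so neither a scheme nor a scale has to be chosen. To expand them at large $M$, we use the Mellin transform

$$
\tilde F(\sigma)=\int_0^\infty dz\,z^{\sigma-1}F(z)=\frac{\pi}{\sin\pi\sigma}\,\frac{\Gamma(1-\sigma)^2}{\Gamma(2-2\sigma)}=\frac1\sigma+2+4\sigma+\dots
\tag{2.8}
$$

For a kernel $K$ and a reference mass $m$, we define $\tilde K(\sigma)=\int_0^\infty\frac{ds}{s}(s/m^2)^{-\sigma}K(s)$. Then

$$
\int_0^\infty\frac{ds}{s}\,F(s/M^2)\,K(s)=\int_{{\rm Re}\,\sigma=1/4}\frac{d\sigma}{2\pi i}\left(\frac{M^2}{m^2}\right)^{\sigma}\tilde F(\sigma)\,\tilde K(\sigma).
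\tag{2.9}
$$

The pole at $\sigma=0$ gives the leading power in $1/M$. If $K$ tends to a constant at large $s$, Eq. (2.8) shows that $F$ acts as a sharp cut-off at $\ln(s/M^2)=2$. This cut-off is the same for every gauge boson. Up to power corrections,

$$
I_0=\ln\frac{M^2}{m_f^2}+\frac{17}{6},\qquad I_{\gamma Z}=\ln\frac{M^2}{M_Z^2}+2,\qquad I_{VV}=\ln\frac{M^2}{M_V^2}+1 .
\tag{2.10}
$$

The constant $17/6=2+5/6$ is that of Ref. [4]. The projector scheme of Ref. [2] has $5/3$ in its place, so it matches the photon term at $\ln(\mu^2/M^2)=7/6$.

For the electron, and neglecting $\ln(M_Z/M_W)$, Eq. (2.10) reproduces the finite terms of Ref. [6]. The only exception is the $5/6$, which comes from keeping the electron on shell.

## 3 KSVZ-like ALPs at three loops

### 3.1 Flavour-diagonal couplings

At order $\alpha_s^2y_t^2$, a lepton couples to the ALP only through $a$-$Z$ mixing. Consider a constant field $z_\mu=gZ_\mu/c_W$, with tree-level action density $v^2z^2/8$. It couples to a fermion like $\theta_\mu$ does, with $c_f=-T_3^f$. Its vector couplings, including the one to $\Psi$, are pure gauge.

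A chiral rotation converts the axial coupling of each quark into a mass phase with $\chi=T_3^q$, plus an anomaly. The anomalies cancel within each doublet, and $F(s/m_q^2)$ vanishes for massless quarks. The gluon self-energy linear in $z_\mu$ is therefore that of Eq. (2.3), with

$$
\theta_\mu\to z_\mu,\qquad M\to m_t,\qquad \mathcal N_C\to\tfrac12T_3^t=\tfrac14 .
\tag{3.1}
$$

The mixing term is $-\frac12{\rm Tr}\,(\Pi^\theta\Pi^z/s^2)$, summed over eight gluons. Using $E^\theta_{\mu\nu}E^z_{\nu\mu}\to-\frac32s\,\theta\cdot z$, it equals

$$
\frac{3\alpha_s^2\mathcal N_C\,m_t^2}{32\pi^4}\,J\;\theta\cdot z,\qquad J=\int_0^\infty\frac{ds}{m_t^2}\,F(s/M^2)\,F(s/m_t^2).
\tag{3.2}
$$

Adding $v^2z^2/8$ and solving for $z_\mu$ gives the first result in Eq. (1.3). The same term also shifts the diagonal quark couplings.

To evaluate $J$, we apply Eq. (2.9) with $m=m_t$. The reflection formula for the Gamma function gives

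$$
\tilde F(\sigma)\tilde F(1-\sigma)=\frac{2\pi^3\cos\pi\sigma}{(1-2\sigma)\sin^3\pi\sigma}=\frac{2}{1-2\sigma}\sum_{n\in\mathbb Z}\frac1{(\sigma-n)^3}.
$$

Closing the contour to the left, we find for all $M\ge m_t$

$$
\boxed{\,J=\sum_{n=0}^\infty\left(\frac{m_t^2}{M^2}\right)^n\left[\frac{L^2}{2n+1}+\frac{4L}{(2n+1)^2}+\frac{8}{(2n+1)^3}\right]\,}
\tag{3.3}
$$

The three sums are the odd parts of ${\rm Li}_{1,2,3}(m_t/M)$, divided by $m_t/M$. Two-mass vacuum diagrams of this type also enter the $\rho$ parameter of a heavy doublet [15], so we claim no novelty for the integral itself.

The double logarithm agrees with Refs. [6–8]. The ratio of the single to the double logarithm is $2/\ln(M/m_t)$, whereas Eq. (24) of Ref. [6] quotes $4/[3\ln(M/m_t)]$. We have not located the origin of this difference.

Our coefficient follows from two facts. The asymptotic form $F\simeq2\ln z/z$ has no constant next to the logarithm, and the constant in Eq. (2.8) is 2. The latter also enters the $17/6$ above.

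### 3.2 Flavour-changing couplings

At order $\alpha_s^2g^2$, the transition $d_j\to d_i\,a$ involves one $W$ or Goldstone loop and one gluon propagator $\Delta_{\mu\nu}$. Both ends of this propagator are attached to the open quark line. Since $\Delta_{\mu\nu}$ already contains $\theta_\mu$, we can set the external momenta and masses to zero.

In Feynman gauge, the charged boson loop in a gluon background is the position-space product

$$
\Sigma_{ij}=-\frac{g^2}{2}\sum_{q=u,c,t}V_{qi}^*V_{qj}\;D_W\left[(x_q+2)S_q^V+(x_q-2)S_q^A\right]P_L .
\tag{3.4}
$$

Here $x_q=m_q^2/M_W^2$ and $D_W$ is the scalar propagator of mass $M_W$. The quantities $S_q^V$ and $S_q^A$ are the $\gamma_\mu$ and $\gamma_\mu\gamma_5$ components of the quark propagator. The terms $x_q$ come from the Goldstone boson. The terms $\pm2$ come from $\gamma_\rho\gamma_\mu\gamma_\rho=-2\gamma_\mu$ and $\gamma_\rho\gamma_\mu\gamma_5\gamma_\rho=2\gamma_\mu\gamma_5$.

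We regulate $D_W$ with a Pauli-Villars subtraction. This keeps the Dirac algebra four-dimensional and preserves the QCD Ward identity.

We then subtract the off-diagonal kinetic term $\bar d_i\hat DP_Ld_j$ at zero momentum, which is a field redefinition. It removes the diagrams with both gluon vertices on the same external leg.

App. A reduces the one-loop subgraphs with zero, one and two gluons to scalar functions $b(s)$, $v(s)$ and $U(s)$. The Ward identity gives $v(0)=b(0)$. In units of $\frac32i\hat\theta\gamma_5/16\pi^2$, the remaining diagrams contribute as follows to the bracket of Eq. (3.4), integrated with $D_W$.

| Position of the two gluon vertices | Contribution |
|---|---|
| Both on the internal quark | $(x_q-2)\,U(s)$ |
| One internal, one external (two diagrams) | $2(x_q+2)\,[v(s)-b(0)]$ |
| One on each external leg | $-(x_q+2)\,[b(s)-b(0)]$ |

All of them are multiplied by the same factor,

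$$g_s^2\cdot\frac43\cdot\frac{g_s^2\mathcal N_C}{4\pi^2}\int\frac{d^4k}{(2\pi)^4}\frac{F}{s^2},$$

in which the sign from the two vertices has been cancelled by reversing $k$ in Eq. (2.3).

The sum of the three rows is the kernel

$$
K(s,m_q)=(x_q+2)\,P+(x_q-2)\,U,\qquad P=2v(s)-b(s)-b(0).
\tag{3.5}
$$

It is finite when the regulator is removed. We define

$$
\Delta_0=y\,m_q^2+\bar yM_W^2+y\bar ys,\qquad \Delta_1=m_q^2+y\bar ys,\qquad \delta=m_q^2-M_W^2,\qquad R=\ln\frac{\Delta_1}{\Delta_0}.
$$

App. A then gives

$$
P=-\int_0^1dy\left[\bar y\,\ln\frac{\Delta_0(s)}{\Delta_0(0)}+\frac{4y\bar ys\,R}{\delta}\right],
\tag{3.6}
$$

$$
U=s\int_0^1dy\,\left(m_q^2-y\bar ys\right)\left[\frac{R}{\delta^2}-\frac{\bar y}{\delta\,\Delta_1}\right].
\tag{3.7}
$$

We now use $\gamma_5P_L=-P_L$, CKM unitarity with $m_u=m_c=0$, and $g^2=2y_t^2/x$ with $x=m_t^2/M_W^2$. This yields the second result in Eq. (1.3), with

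$$
\boxed{\,\Phi=-\frac2x\int_0^\infty\frac{ds}{s}\,F(s/M^2)\,\big[K(s,m_t)-K(s,0)\big]\,}
\tag{3.8}
$$

The kernel is $\mathcal O(s\ln s)$ at small $s$ and $\mathcal O(\ln s)$ at large $s$, so the integral converges. In particular, no infrared subtraction is needed to extract the Wilson coefficient. Eq. (3.8) is exact in $M$, $m_t$ and $M_W$.

### 3.3 On the heavy-mass limit

With $m_t$ as reference mass, App. B shows that

$$
\tilde K(\sigma,m_t)-\tilde K(\sigma,0)=x\left[-\frac1{\sigma^2}+\frac{3G(x)}{\sigma}+H(x)+\mathcal O(\sigma)\right],
\tag{3.9}
$$

where

$$
G(x)=\frac{1-x+\ln x}{(1-x)^2},
$$

$$
H(x)=\frac{11}{4}+\frac{x+6}{x-1}+\frac{(x-5)\ln x-(2x^2-2x+3)\,{\rm Li}_2(1-1/x)}{(x-1)^2}.
$$

Both functions are regular at $x=1$, with $G(1)=-1/2$ and $H(1)=7$. The residue of Eq. (2.9) at $\sigma=0$ gives

$$
\boxed{\,\Phi=L^2+4L+8-6\,G(x)\,(L+2)-2H(x)+\mathcal O\!\left(\frac{m_t^2}{M^2}L^2\right)}
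\tag{3.10}
$$

The size of the remainder is set by the next singularity, a pole of order at most three at $\sigma=-1$.

The double logarithm agrees with the renormalization group result of Ref. [7]. The function $G$ is the one that appears there in the weak-scale matching of the ALP-top coupling. We have not separated Eq. (3.10) into the scheme-dependent EFT coefficients of Refs. [9,10]. It gives directly the combination of them that enters the amplitude.

### 3.4 On the comparison with Standard Model results

By Eq. (3.1), the $Z$ boson acts on gluons like a KSVZ-like ALP with $M=m_t$ and $\mathcal N_C=1/4$. This allows several independent checks.

**The $\rho$ parameter.** Eq. (3.3) gives $J=7\zeta_3$ at $M=m_t$. Applying Eq. (3.1) to Eq. (3.2), with a symmetry factor $1/2$, we obtain

$$
\delta\rho=-\frac{3m_t^2}{16\pi^2v^2}\left(\frac{\alpha_s}{\pi}\right)^2\frac72\zeta_3 .
$$

This is the known singlet term [16].

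**The $Z$ penguin.** In the normalization of Ref. [12], the flavour-changing coupling of $z_\mu$ is $V_{ti}^*V_{tj}\,g^2C_A^Z/4\pi^2$. Our result therefore predicts their coefficients of $(\alpha_s/4\pi)^2$ to be

$$
C_A^{Z,q,{\rm tria.}}=\frac14\int_0^\infty\frac{ds}{s}\,F(s/m_t^2)\,K(s,m_q).
\tag{3.11}
$$

We evaluate this in three limits and compare with Eq. (44) of Ref. [12].

(i) For a massless internal quark, Eq. (B.1) and the poles at $\sigma=0,-1$ give

$$
-\frac54-\frac34\ln x-\frac1x\left[\frac{\ln^2x}{18}+\frac{5\ln x}{36}+\frac{\zeta_2}{9}+\frac{227}{648}\right]+\dots
$$

With $\eta=x^{-1/2}$, the published series is

$$-1.250+1.500\ln\eta-\eta^2\left(0.5331-0.2778\ln\eta+0.2222\ln^2\eta\right)+\dots$$

All five coefficients agree.

(ii) For the top quark at $x=1$, and in units $m_t=1$, Eqs. (3.6) and (3.7) reduce to

$$P=F-1-\tfrac s4F,\qquad U=\tfrac32(1-F)-\tfrac s4F-sF'.$$

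The required integrals are

$$\int F^2ds=7\zeta_3,\qquad \int FF'ds=-\tfrac12,\qquad \int F(1-F)\frac{ds}s=\tfrac74\zeta_3-1.$$

They give $1-\frac{91}{32}\zeta_3=-2.418$. The published value is $-2.418$.

(iii) For the top quark at $x\to\infty$, Eq. (B.2) gives

$$
\frac{\tilde K}{x}\to\frac{\pi}{\sin\pi\sigma}\left[\frac{\Gamma(\sigma)^2}{\Gamma(2\sigma)}\left(\frac1{2-\sigma}-\frac{\sigma(1-2\sigma)}{(1-\sigma)(1+2\sigma)}\right)+\frac{6\sigma-8}{\sigma(1-\sigma^2)(4-\sigma^2)}\right].
$$

In Eq. (2.9), the residues of the first term sum to $10/3+\zeta_3$. Those of the second are $-10.7899+2.5672-0.2667+0.0055+0.0002+\dots$ Eq. (3.11) thus gives $-0.9871\,x$, which is the published leading term.

These limits test three different combinations of $P$ and $U$, as well as the overall sign and normalization.

### 3.5 A more constrained scenario

Let us now take $\Psi$ to be an electroweak singlet, so that $\mathcal N_L=\mathcal N_Y=0$. Eq. (1.3) then gives the leading short-distance couplings to leptons and to flavour-changing currents.

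For $m_t=163$ GeV and $M_W=80.4$ GeV, we have $G=-0.175$ and $H=2.944$. At leading power,

$$
J=L^2+4L+8,\qquad \Phi=L^2+5.05\,L+4.22 .
\tag{3.12}
$$

| $M$ | $L^2$ | $J$ | $\Phi$ |
|---|---|---|---|
| 1 TeV | 13.2 | 35.7 | 35.7 |
| 10 TeV | 67.8 | 108.7 | 113.6 |
| 100 TeV | 164.8 | 224.2 | 233.9 |

The terms beyond the double logarithm are large. At $M=1$ TeV they multiply both amplitudes by 2.7, and the corresponding rates by more than 7. All coefficients in Eq. (3.12) are positive, so the finite terms cannot cancel the logarithms.

The two couplings are also tightly correlated:

$$
k^{L(3)}_{ij}=\frac16\,V_{ti}^*V_{tj}\;c_e^{(3)}\;\frac{\Phi}{J}.
\tag{3.13}
$$

Eq. (3.12) gives $1<\Phi/J<1.05$ for every $M\ge1$ TeV. At this order, the ratio of the two couplings is therefore almost independent of all the ALP parameters.

These results have three limitations.

- They are of fixed order, with corrections of relative size $\alpha_sL/\pi$ and $y_t^2L/16\pi^2$. For large $M$, the leading logarithms should be resummed as in Refs. [6–8], and the remainders $J-L^2$ and $\Phi-L^2$ added. This is not a complete next-to-leading resummation.
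- They are short-distance coefficients. Hadronic effects must be added separately, such as ALP-meson mixing [5] or the interplay of $aG\tilde G$ with the weak Hamiltonian.
- We have not computed the three-loop terms proportional to $\mathcal N_L$ and $\mathcal N_Y$.

## 4 Conclusions

We have computed the loop-induced couplings of a light KSVZ-like ALP to the light SM fermions directly in the full theory.

At two loops, Eqs. (2.6) and (2.7) replace the choice of scheme and scale of Ref. [2] by finite integrals. They confirm that the weak bosons behave like the photon, with one common cut-off fixed by the heavy mass.

At three loops, Eqs. (3.3) and (3.8) give the complete $\alpha_s^2y_t^2$ couplings to leptons and to down-type flavour-changing currents. The gluon-induced $b\to sa$ coefficient, which in the EFT depends on unknown boundary values, is now a definite function of $\mathcal N_C/v_a$ and $M$. The electron coupling is known beyond its logarithms, and its single logarithm differs from the recent estimate of Ref. [6]. As a by-product, Eq. (3.11) gives an exact representation of the triangle term in the SM $Z$ penguin.

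## A Loop integrals for the flavour-changing kernel

Let $m$ be the internal quark mass, and define

$$r=\ell+k,\qquad d_0=\ell^2+m^2,\qquad d_1=r^2+m^2,\qquad d_W=\ell^2+M_W^2.$$

We write $\int_\ell=\int d^4\ell/\pi^2$, and denote by $\ell_\perp$ the part of $\ell$ orthogonal to $k$. Only terms odd in the Dirac matrices enter Eq. (3.4).

**No gluon.** The integral $\int_\ell S(r)/d_W$ gives $-i\hat k\,b(s)$, with

$$b=\int_\ell\frac{r\cdot k/s}{d_Wd_1}.$$

**One gluon.** The odd part of $(m-i\hat\ell)\gamma_\mu(m-i\hat r)$ is $m^2\gamma_\mu-\hat\ell\gamma_\mu\hat r$. Its totally antisymmetric piece integrates to zero, since $k$ is the only external vector. For $\mu$ transverse to $k$, what remains is $\gamma_\mu v(s)$, with

$$v=\int_\ell\frac{m^2+\ell\cdot r-\frac23\ell_\perp^2}{d_Wd_0d_1}.$$

Each of these subgraphs is closed with massless external propagators $-i\hat k/s$. Eq. (2.4) gives $E_{\mu\nu}\gamma_\mu(-i\hat k/s)\gamma_\nu\to\frac32i\hat\theta\gamma_5$, which yields the last two rows of the table in Sec. 3.2. The minus sign in the last row comes from $(-i\hat k)^2/s=-1$.

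**Two gluons.** Define $N_r=2[(r\cdot\theta)k-(r\cdot k)\theta]$, and $N_\ell$ likewise. By Eq. (2.4), the odd part of $E_{\mu\nu}(m-i\hat\ell)\gamma_\mu(m-i\hat r)\gamma_\nu(m-i\hat\ell)$ is

$$
i\left[(\ell^2-m^2)\hat N_r-2(\ell\cdot N_r)\hat\ell+2m^2\hat N_\ell\right]\gamma_5 ,
$$

which is purely axial. The rotational averages are $N_r\to-\frac32(r\cdot k)\theta$ and $(\ell\cdot N_r)\ell\to-\frac12s\,\ell_\perp^2\theta$. The subgraph therefore equals $\frac32i\hat\theta\gamma_5\,U$, with

$$
U=\int_\ell\frac{1}{d_Wd_0d_1}\left[-r\cdot k+\frac{2m^2s+\frac23s\,\ell_\perp^2}{d_0}\right].
$$

**Feynman parameters.** We assign $y$ to $d_1$ and $z$ to $d_W$, with $0\le z\le\bar y$. Setting $\Delta=y\bar ys+m^2-z\delta$, we find

$$
b=-\int dy\,\bar y\ln\Delta_0,\qquad v=\int dy\,dz\left[\frac{m^2-y\bar ys}{\Delta}-\ln\Delta\right],
$$

$$
U=s\int dy\,dz\left[\frac{2m^2(\bar y-z)}{\Delta^2}-\frac z\Delta\right].
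\tag{A.1}
$$

The expressions for $b$ and $v$ hold up to $s$-independent regulator terms. These cancel in $P=2[v(s)-v(0)]-[b(s)-b(0)]$.

The integrals over $z$ are

$$
\int\frac{dz}\Delta=\frac R\delta,\qquad
\int\frac{z\,dz}\Delta=\frac{\Delta_1R}{\delta^2}-\frac{\bar y}\delta,\qquad
\int\frac{(\bar y-z)\,dz}{\Delta^2}=\frac R{\delta^2}-\frac{\bar y}{\delta\Delta_1},
$$

$$
\int dz\,\ln\Delta=\frac{\Delta_1R}{\delta}+\bar y\ln\Delta_0-\bar y .
$$

Substituting them gives Eqs. (3.6) and (3.7).

## B Mellin transforms

### Massless internal quark

With $\xi=ys/M_W^2$, Eqs. (3.6) and (3.7) become

$$
P=-\int dy\,\bar y\left[\ln(1+\xi)+4\xi\ln(1+1/\xi)\right],\qquad
U=-\int dy\,\frac{\bar y}{y}\left[\xi-\xi^2\ln(1+1/\xi)\right].
$$

The three functions of $\xi$ have Mellin transforms $\pi/\sin\pi\sigma$ times $1/\sigma$, $1/(1-\sigma)$ and $1/(2-\sigma)$, respectively. Integrating over $y$, and taking $m_t$ as reference mass,

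$$
\tilde K(\sigma,0)=-\frac{\pi x^\sigma}{\sin\pi\sigma}\,\frac{4(3-\sigma)}{(1-\sigma^2)(4-\sigma^2)}=-\frac3\sigma+1-3\ln x+\mathcal O(\sigma).
\tag{B.1}
$$

### Internal top quark

Set $m_t=1$, and define $\rho=1/x$, $w=1-\rho$, $n=1-wz$ and $\bar z=1-z$. Then $\Delta=y\bar ys+n$. Using $R/\delta=\int dz/\Delta$ and Eq. (A.1), the integrals over $s$ give

$$
\begin{aligned}
\tilde P&=-\frac{\pi}{\sin\pi\sigma}\left[\frac1\sigma\int_0^1dz\,z\left(\frac{z\bar z}{n}\right)^\sigma+4\int dy\,dz\left(\frac{y\bar y}{n}\right)^\sigma\right],\\
\tilde U&=\frac{\pi}{\sin\pi\sigma}\int dy\,dz\,\frac{(y\bar y)^{\sigma-1}}{n^\sigma}\left[\frac{2\sigma(\bar y-z)}{n}-z\right].
\end{aligned}
\tag{B.2}
$$

At finite $x$, the endpoints in $y$ produce only simple poles, located at non-positive integers. This justifies the remainder in Eq. (3.10).

To expand around $\sigma=0$, we use

$$
\int_0^{\bar z}dy\,y^{\sigma-1}\bar y^{\sigma}=\frac1\sigma+\ln\bar z+\mathcal O(\sigma),\qquad
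\int_0^{\bar z}dy\,(y\bar y)^{\sigma-1}=\frac1\sigma+\ln\frac{\bar z}{z}+\mathcal O(\sigma),
$$

together with the exact result

$$\int dy\,dz\,z\,(y\bar y)^{\sigma-1}=\frac{\Gamma(\sigma)\Gamma(2+\sigma)}{2\,\Gamma(2+2\sigma)}.$$

Write $\lambda=\ln n$ and $\langle\,\cdot\,\rangle=\int_0^1dz\,(\cdot)$. Through order $\sigma$,

$$
\begin{aligned}
\frac{\sin\pi\sigma}{\pi}\tilde P&=-\frac1{2\sigma}-1+\langle z\lambda\rangle+\sigma\left[2+\frac{\zeta_2}2+\Big\langle z\lambda\ln(z\bar z)-\frac{z\lambda^2}2+4\bar z\lambda\Big\rangle\right],\\
\frac{\sin\pi\sigma}{\pi}\tilde U&=-\frac1{2\sigma}+\frac12+\Big\langle z\lambda+\frac{2\bar z}{n}\Big\rangle+\sigma\left[-1+\frac{\zeta_2}2+\Big\langle z\lambda\ln\frac{\bar z}z-\frac{z\lambda^2}2\Big\rangle+2A\right],
\end{aligned}
$$

where $A=\langle(z\ln z+\bar z\ln\bar z-\bar z\lambda)/n\rangle$.

We now form $(x+2)\tilde P+(x-2)\tilde U$ and subtract Eq. (B.1). The result has the form of Eq. (3.9), with

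$$
3G=-\tfrac12+2\langle z\lambda\rangle+(2-4\rho)\langle\bar z/n\rangle,
$$

$$
H=1+5\rho+3\rho\ln x+\langle z\lambda(2\ln\bar z-\lambda)\rangle+4\rho\langle z\lambda\ln z\rangle+(4+8\rho)\langle\bar z\lambda\rangle+(2-4\rho)A .
$$

The six integrals are

$$
\begin{aligned}
\langle\bar z/n\rangle&=\frac1w-\frac{\rho\ln x}{w^2},\\
\langle z\lambda\rangle&=\frac{\rho-3}{4w}+\frac{\rho(2-\rho)\ln x}{2w^2},\\
\langle\bar z\lambda\rangle&=\frac{3\rho-1}{4w}-\frac{\rho^2\ln x}{2w^2},\\
\langle z\lambda\ln z\rangle&=\frac14+\frac3{4w}-\frac{\rho(2-\rho)\ln x+2\,{\rm Li}_2(w)}{4w^2},\\
\langle z\lambda(2\ln\bar z-\lambda)\rangle&=\frac74-\frac{\rho(2-\rho)\,{\rm Li}_2(w)-\rho^2\ln x}{w^2},\\
A&=\frac{1-{\rm Li}_2(w)}{w}-\frac{\rho\ln x}{w^2}.
\end{aligned}
$$

The fourth follows by expanding $\lambda$ in powers of $w$. The fifth follows by completing the square and changing variable to $\bar z/n$. Substitution gives the functions $G$ and $H$ of Sec. 3.3.

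## References

[1] R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. 38 (1977) 1440; S. Weinberg, Phys. Rev. Lett. 40 (1978) 223; F. Wilczek, Phys. Rev. Lett. 40 (1978) 279.

[2] F. Arias-Aragón, J. Quevillon and C. Smith, *Axion-like ALPs*, arXiv:2211.04489.

[3] J. E. Kim, Phys. Rev. Lett. 43 (1979) 103; M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 166 (1980) 493.

[4] L. Ametller, L. Bergström, A. Bramon and E. Massó, Nucl. Phys. B 228 (1983) 301.

[5] M. Srednicki, Nucl. Phys. B 260 (1985) 689; S. Chang and K. Choi, Phys. Lett. B 316 (1993) 51.

[6] K. Choi, S. H. Im, H. Seong and H. Song, *KSVZ Axion-Electron Coupling Revisited*, arXiv:2612.03382.

[7] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, *The Low-Energy Effective Theory of Axions and ALPs*, arXiv:2012.12272.

[8] K. Choi, S. H. Im, H. J. Kim and H. Seong, *Precision axion physics with running axion couplings*, arXiv:2106.05816.

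[9] S. Chakraborty, M. Kraus, V. Loladze, T. Okui and K. Tobioka, *Heavy QCD Axion in $b\to s$ transition: Enhanced Limits and Projections*, arXiv:2102.04474.

[10] D. Bisht, S. Chakraborty and A. Samanta, *A comprehensive study of ALPs from $B$-decays*, arXiv:2412.09678.

[11] U. Banerjee, C. Calderon and M. Neubert, *$B\to Ka$ decays in QCD factorization and revised bounds on ALP couplings*, arXiv:2611.21764.

[12] T. Hermann, M. Misiak and M. Steinhauser, *Three-loop QCD corrections to $B_s\to\mu^+\mu^-$*, arXiv:1311.1347.

[13] M. Neubert, *Scale setting in QCD and the momentum flow in Feynman diagrams*, arXiv:hep-ph/9412265.

[14] E. Izaguirre, T. Lin and B. Shuve, arXiv:1611.09355.

[15] J. Grigo, J. Hoff, P. Marquard and M. Steinhauser, *Moments of heavy quark correlators with two masses: exact mass dependence to three loops*, arXiv:1206.3418.

[16] A. Anselm, N. Dombey and E. Leader, Phys. Lett. B 312 (1993) 232; L. Avdeev, J. Fleischer, S. Mikhailov and O. Tarasov, arXiv:hep-ph/9406363.
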